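\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\scal}{\operatorname{scal}}

\title[The nonspin conjecture for abelian groups]{The nonspin Gromov--Lawson--Rosenberg conjecture for abelian groups above the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M$ be a closed manifold of dimension $n\geq5$ with abelian fundamental group of rank $r$ and nonspin universal cover. We prove that $M$ has a metric of positive scalar curvature if it is orientable and atoral, in particular if it is orientable and $n>r$. This settles the remaining case $p=2$ of a problem of Botvinnik and Rosenberg. The missing homology classes are Toda brackets of a circle with a lens space. We represent them by changing the circle fibration of a torus bundle. Nonorientable manifolds are treated separately, for $n\geq r+2$.
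\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A manifold is \emph{totally nonspin} if its universal cover is not spin. The Dirac operator then gives no obstruction to positive scalar curvature (PSC). The nonspin part of the Gromov--Lawson--Rosenberg conjecture predicts that every closed totally nonspin manifold of dimension at least five with finite fundamental group has a PSC metric \cite{Ros}.

Let $\pi=G_1\times\dots\times G_r$ be a product of finite or infinite cyclic groups. The stable splitting of a product gives
\begin{equation}\label{eq:split}
H_n(B\pi)=\bigoplus_{S\subset\{1,\dots,r\}}\widetilde H_n\Bigl(\bigwedge_{i\in S}BG_i\Bigr).
\end{equation}
A summand with $|S|=n$ is generated by a coordinate torus. We call a class \emph{atoral} if its components in these summands vanish. This is automatic if $n>r$. It also holds if the class is annihilated by all $n$-fold products of classes in $H^1(B\pi;\Z/m)$ for all $m$, which is the condition used in \cite{Hanke}.

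Gromov and Lawson proved the conjecture for the trivial group \cite{GL}, and Rosenberg for groups with cyclic Sylow subgroups \cite{Ros}. Botvinnik and Rosenberg treated atoral classes of elementary abelian $p$-groups \cite{BR1,BR2}; see \cite{HankeBP} for a correction at odd primes. Joachim added the toral classes of elementary abelian $2$-groups \cite{Joachim}. The extension to arbitrary abelian $p$-groups is \cite[Problem~5.11]{BR1}. Hanke solved that problem for odd $p$ \cite{Hanke}. We solve it for $p=2$.

\begin{theorem}[Main result]\label{thm:main}
Let $M$ be a closed connected totally nonspin manifold of dimension $n\geq5$. Suppose that $\pi=\pi_1(M)$ is a product of $r$ cyclic groups, and let $u:M\to B\pi$ classify the universal cover. Then $M$ admits a PSC metric in each of the following cases.
\begin{enumerate}
\item[(a)] $M$ is orientable and $u_*[M]$ is atoral. This includes all orientable $M$ with $n>r$.
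\item[(b)] $M$ is nonorientable and $n\geq r+2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sylow}
A closed connected oriented totally nonspin manifold of dimension $n\geq5$ admits a PSC metric if its fundamental group is finite with abelian Sylow subgroups of rank less than $n$.
\end{corollary}

For infinite groups we obtain a complete criterion when the torsion is small.

\begin{corollary}\label{cor:iff}
Let $M$ be closed, connected, oriented and totally nonspin, of dimension $n\geq5$. Suppose that $\pi_1(M)=\Z^d\times A$, where $A$ is a finite abelian group generated by two elements. Then $M$ admits a PSC metric if and only if
\[
u_*\bigl((\alpha_1\cdots\alpha_{n-2})\cap[M]\bigr)=0\in H_2(B\pi_1(M))
\quad\text{for all }\alpha_i\in H^1(M;\Z).
\]
\end{corollary}

We make no assertion about spin manifolds, or about toral classes beyond this corollary.

The difficulty lies in the Toda brackets $\tau(1,k)$ of a circle and a lens space $L^{2k-1}$ with fundamental group of order $q$. The usual representative of such a bracket contains the product of the circle with a filling of $q$ lens spaces, and this piece has no evident PSC metric. At odd primes Hanke leaves some of these brackets undecided, and avoids them by using that his classes are represented by smooth manifolds. At the prime two every homology class is so represented. The brackets therefore have to be realized.

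Our starting point is the work of B\'arcenas, Garc\'ia-Hern\'andez and Reinauer \cite[Section~7]{BGR}. For $q=4$ they construct a spin PSC five-manifold with homology class $2\tau(1,2)$. Their idea is to regard $S^1\times L^3$ as a torus bundle and to replace the product piece by a bordism along which the flat metric on the torus changes, so that the two circle directions are mixed. We use this idea in Lemma~\ref{lem:refibre} to exchange one circle fibration of $S^1\times L^{2k-1}$ for another. Two explicit bordisms then give $\tau(1,k)$ itself, for every power $q$ of two.

Section~\ref{sec:notation} collects the bordism and curvature results that we use. Section~\ref{sec:toda} lists homology generators and treats the brackets of two positive classes. Section~\ref{sec:exceptional} contains the new construction, and Section~\ref{sec:generation} applies it to abelian $2$-groups. Section~\ref{sec:nonorientable} deals with nonorientable manifolds. The main result is proved in Section~\ref{sec:conclusion}.

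\section{Notation, positive classes, and PSC bordism}\label{sec:notation}
Manifolds are smooth and compact. They are oriented except in Section~\ref{sec:nonorientable}. Homology has integer coefficients unless others are displayed. We write $C_q=\Z/q$, and $L_q^{2k-1}$ for the quotient of $S^{2k-1}\subset\C^k$ by the $q$th roots of unity.

\subsection{Positive classes}
A class in $H_n(B)$ is \emph{positive} if it is represented by a closed PSC manifold with a map to $B$. The positive classes form a subgroup, which is natural in $B$. The cross product of a positive class with the class of any closed manifold is positive.

\begin{theorem}[Jung--Stolz, {\cite[Theorem~4.11]{RS}}]\label{thm:JS}
A closed connected oriented totally nonspin manifold $M$ of dimension at least five admits a PSC metric if and only if $u_*[M]\in H_*(B\pi_1(M))$ is positive.
\end{theorem}

For a finite group $A$ and $n\geq5$, every class in $\Omega_n^{SO}(BA)$ contains a connected totally nonspin manifold with fundamental group $A$. To find one, do surgery and then take the connected sum with the nontrivial linear $S^{n-2}$-bundle over $S^2$, which bounds. Hence a bordism class with positive homology class contains a PSC manifold. The same holds for $n=3$, since $\Omega_3^{SO}(BA)=H_3(BA)$.

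After localization at two, $MSO$ is a product of Eilenberg--Mac Lane spectra. In particular, if $A$ is a finite $2$-group, then $\Omega^{SO}_n(BA)\to H_n(BA)$ has an additive section \cite{Wall,CF}. So every class in $H_n(BA)$ is represented by a manifold, and we obtain the following.

\begin{lemma}\label{lem:order}
Let $A$ be a finite $2$-group and let $h\in H_n(BA)$ be positive, with $n\geq3$ odd and $qh=0$. Then $h$ is represented by a PSC manifold $X$ such that $q$ copies of $X$ bound over $BA$.
\end{lemma}

\subsection{PSC bordism}
Let $\Pos_n(B)$ be the bordism group of closed PSC $n$-manifolds with a map to $B$. A bordism is required to carry a PSC metric that is a product near the boundary. Metrics joined by a path of PSC metrics define the same class \cite[Lemma~3]{GL}. We use three standard facts.

\begin{enumerate}
\item[(P1)] If $X$ has an orientation-reversing isometry that preserves the reference map up to homotopy, then $2[X]=0$. A null-bordism is $X\times[0,1]$.
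\item[(P2)] Consider a bundle with fiber $F$, compact structure group and base $W$. The connection metric with fiber scaled by $\varepsilon$ has scalar curvature
$\scal_W+\varepsilon^{-2}\scal_F-O(\varepsilon^2)$ \cite[Chapter~9]{Besse}. It is positive for small $\varepsilon$ if $\scal_F>0$, or if $\scal_F\geq0$ and $\scal_W>0$. The estimate is uniform in compact families.
\item[(P3)] Let $N$ be a closed submanifold of codimension at least three in the interior of a PSC manifold. The complement of a tubular neighborhood of $N$ has a PSC metric that is unchanged away from $N$ and is a product near the new boundary. On that boundary it is a connection metric on the normal sphere bundle, with round fibers of arbitrarily small radius \cite{GL,EF}. The construction is equivariant for a finite group of isometries \cite[proof of Theorem~2]{HankeSym}. We need equivariance only for finite $N$.
\end{enumerate}

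\section{The stable splitting and Toda brackets}\label{sec:toda}
The reductions in this section follow \cite{BR1,Hanke}. We include the proofs.

\subsection{Homology generators}
The cellular chain complex of $BC_q$ has generators $e_j$ for $j\geq0$, with $\partial e_{2k}=qe_{2k-1}$ and $\partial e_{2k-1}=0$. The cycle $e_{2k-1}$ is represented by $L_q^{2k-1}$. An inclusion $C_q\subset C_{q'}$ fixes $e_{2k}$ and multiplies $e_{2k-1}$ by $q'/q$.

For $\alpha=(k_1,\dots,k_m)$ with $k_i\geq0$ and $|\alpha|=\sum k_i\geq1$, put
\[
e_{2\alpha}=e_{2k_1}\otimes\dots\otimes e_{2k_m},\qquad
\tau(\alpha)=\tfrac1q\,\partial e_{2\alpha}\in H_{2|\alpha|-1}(BC_q^m).
\]
For example, $\tau(k)=[L_q^{2k-1}]$ and $\tau(1,k)=e_1\otimes e_{2k}+e_2\otimes e_{2k-1}$.

\begin{lemma}[Generators]\label{lem:generators}
Let $A=C_{q_1}\times\dots\times C_{q_r}$ be a $p$-group. The summand of $H_*(BA)$ indexed by $S\neq\emptyset$ in \eqref{eq:split} is spanned by the classes
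\[
\iota_*\tau\bigl((k_i)_{i\in S'}\bigr)\times\prod_{j\in S\setminus S'}[L_{q_j}^{2k_j-1}],\qquad k_i\geq1\ (i\in S).
\]
Here $\emptyset\neq S'\subset S$, $q=\min_{i\in S}q_i$, and $\iota:C_q^{S'}\to\prod_{i\in S'}C_{q_i}$ is the inclusion.
\end{lemma}
\begin{proof}
Reorder the factors so that the first factor in $S$ has order $q$. The reduced complex of that factor is the sum of the subcomplexes $\langle e_{2k-1},e_{2k}\rangle$. A chain $e_{2k-1}\otimes v+e_{2k}\otimes v'$ is a cycle exactly when $v'=\partial v/q$. It then equals $\frac1q\partial(e_{2k}\otimes v)$.

Every boundary in the remaining factors is divisible by $q$. We may therefore take $v$ to be a tensor product of cells. Let $S'$ consist of the first index and the positions of the even cells of $v$. The resulting cycle is the displayed one, up to sign.
\end{proof}

In particular, the $\tau(i,j)$ with $i+j=K$ generate $H_{2K-1}(BC_q^2)$. Let $y_i\in H^2(BC_q^m)$ be the Chern class of the $i$th standard character. The natural linking pairing $H^{n+1}\otimes H_n\to\mathbb Q/\Z$ takes $(y^\beta,\tau(\alpha))$ to $1/q$ if $\alpha=\beta$, and to zero otherwise. Let $\Delta$ be the diagonal, and let $\varphi$ be the automorphism of $C_q^2$ with $\varphi^*y_1=y_1$ and $\varphi^*y_2=y_1+y_2$. Pairing with monomials gives
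\begin{align}
\Delta_*[L_q^{2K-1}]&=\sum_{i+j=K}\tau(i,j),\label{eq:diag}\\
\varphi_*\tau(2,k-1)&=\tau(2,k-1)+k\,\tau(1,k)+\tbinom{k+1}2\tau(0,k+1).\label{eq:shear}
\end{align}
By \eqref{eq:diag}, the class $\tau(1,1)$ is positive for every $q$.

\subsection{Brackets of positive classes}
\begin{lemma}[Compare {\cite[Theorem~3.5]{BR1}}]\label{lem:toda}
Let $q$ be a power of two.
\begin{enumerate}
\item[(i)] If $|\alpha|,|\beta|\geq2$ and $\tau(\alpha),\tau(\beta)$ are positive, then $\tau(\alpha,\beta)$ is positive.
\item[(ii)] If $q=2$, then $\tau(1,k)$ is positive for $k\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), Lemma~\ref{lem:order} gives PSC representatives $X,Y$ of the two classes, and manifolds $U,V$ over the respective classifying spaces with $\partial U=qX$ and $\partial V=qY$. Form the closed manifold
\[
(X\times V)\cup(U\times Y).
\]
Extend $g_X$ and $g_Y$ to metrics on $U$ and $V$ that are products near the boundary. Both pieces become PSC after these extensions are scaled by a large factor $R^2$. The two boundary metrics are $g_X+R^2g_Y$ and $R^2g_X+g_Y$. They are joined by a path of PSC product metrics, so the union is PSC.

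The chains of $U$ and $V$ agree with $e_{2\alpha}$ and $e_{2\beta}$ up to cycles, once $X$ and $Y$ are normalized to $\tau(\alpha)$ and $\tau(\beta)$. Thus the union represents
$\tau(\alpha,\beta)+\tau(\alpha)\times v+v'\times\tau(\beta)$
for some homology classes $v,v'$. These are represented by manifolds, so the last two terms are positive.

For (ii), take $X=S^1$ and $Y=\RP^{2k-1}$. By (P1), we may take $V$ to be the PSC manifold $Y\times[0,1]$. Then $X\times V$ is PSC for any length of the circle, and $U\times Y$ is PSC for large $U$. The classes $v,v'$ vanish because $BC_2$ has no homology in positive even degrees.
\end{proof}

\section{The exceptional classes}\label{sec:exceptional}
In this section $q\geq4$ is a power of two, $k\geq2$ is even, and $A=C_q\times C_q$ has standard generators $a,b$. Let $x_a,x_b\in H^1(BA;\F_2)$ be the two coordinates modulo two. Let $y_a,y_b\in H^2(BA;\F_2)$ be the reductions of the Chern classes of the two standard characters. Our detector is
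\[
f=x_ay_b^k+x_by_a^k\in H^{2k+1}(BA;\F_2).
\]

\begin{theorem}\label{thm:exceptional}
There is a closed oriented PSC manifold $M^{2k+1}$ with a map to $BA$ such that $\langle f,[M]\rangle=1$.
\end{theorem}

We shall find two PSC manifolds that are PSC bordant over $BA$. The double of each has a PSC filling over a subgroup isomorphic to $C_q\times C_2$. The class $f$ distinguishes the two fillings.

\subsection{Bundles with fiber $\RP^1$}
\begin{lemma}\label{lem:rp1}
Let $B$ be a closed PSC manifold and let $\mathcal L\to B$ be a Hermitian line bundle. Give $X=S(\mathcal L)/\{\pm1\}$ a connection metric with short fibers. Map $X$ to $B\times BC_2$ by the projection and the double cover. Then $2[X]=0$ in $\Pos_*(B\times BC_2)$.
\end{lemma}
\begin{proof}
Choose a section $s$ of $\mathcal L$ transverse to zero, with zero set $B'$. The submanifold $B'\times\{0\}$ of $B\times[-1,1]$ has normal bundle $\mathcal L\oplus\R$, of rank three. Let $W$ be the complement of an open tubular neighborhood. By (P3), $W$ is a PSC bordism. Its boundary consists of two copies of $B$ and the bundle
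\[
S(\mathcal L\oplus\R)|_{B'}=P(\mathcal L\oplus\C)|_{B'},
\]
whose fibers are round of some small radius $\delta$.

The map $(p,t)\mapsto(s(p),t)$, normalized to unit length, sends $W$ to $S(\mathcal L\oplus\R)=P(\mathcal L\oplus\C)$ over $B$. Let $\widehat{\mathcal L}$ be the pullback of the tautological line bundle. At the two ends this map is homotopic to the two polar sections. There $\widehat{\mathcal L}$ is isomorphic to $\mathcal L$ and to the trivial bundle. On the third boundary component it is the tautological bundle.

Extend the natural connections on these three bundles over $W$. By (P2), the manifold $S(\widehat{\mathcal L})/\{\pm1\}$ with short fibers is a PSC bordism over $B\times BC_2$. Up to orientation, its boundary components are
\[
X,\qquad B\times\RP^1,\qquad X'=S(\mathcal L\oplus\C)|_{B'}/\{\pm1\}.
\]
A reflection of $\RP^1$ shows that $2[B\times\RP^1]=0$.

The metric on $X'$ is a connection metric over $B'$. Its fibers are quotients of Berger spheres over the two-sphere of radius $\delta$. Lengthen the Hopf circles until these spheres are round. The scalar curvature of the fibers stays at least $3/(2\delta^2)$, and the curvature term of the connection is $O(\delta^2)$. For small $\delta$ this is a path of PSC metrics.

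For the final metric, complex conjugation on the summand $\C$ is an orientation-reversing isometry of $X'$. It preserves the projection to $B'$ and the double cover. Hence $2[X']=0$ by (P1), and the lemma follows.
\end{proof}

\subsection{The lens space of order four}
Put $L=L_4^{2k-1}$, with the round metric.

\begin{lemma}\label{lem:norm}
In $\Pos_{2k-1}(BC_4)$ we have $2[L]=[\RP^{2k-1}]$, where $\RP^{2k-1}$ is mapped through the subgroup of order two.
\end{lemma}
\begin{proof}
On $S^k\subset\R^k\times\R$ put $\sigma(v,t)=(-v,t)$, and denote the two fixed poles by $p_\pm$. Let $C_4$ act on the product of round spheres $S^k\times S^k$ by
\[
T(p,p')=(p',\sigma p).
\]
Then $T^2=\sigma\times\sigma$. Since $k$ is even, $T$ preserves the orientation. The action is free away from the four pairs of poles.

The points $(p_+,p_+)$ and $(p_-,p_-)$ are fixed. At each of them the differential is $(v,v')\mapsto(v',-v)$, which is an orthogonal complex structure. So each has link $L$ in the quotient. Reflection in the equators of both factors commutes with $T$, preserves the orientation, and exchanges these two points. The two links therefore have the same orientation. The other two points form one orbit with stabilizer $C_2$ and link $\RP^{2k-1}$.

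Apply (P3) equivariantly at the four points and pass to the quotient. This gives $2[L]=\pm[\RP^{2k-1}]$. The sign is immaterial, because $2[\RP^{2k-1}]=0$ by (P1).
\end{proof}

\subsection{Changing the circle fibration}
Put $w=(q/4)b$. Map $L$ to $BA$ so that the loop $e^{i\theta}s$, $0\leq\theta\leq\pi/2$, goes to $w$. For $g\in A$, let $X(g)$ be $S^1\times L$ with a product metric, mapped to $BA$ so that the circle goes to $g$. The product of a large pair of pants with $L$ shows that
\begin{equation}\label{eq:additive}
[X(g+g')]=[X(g)]+[X(g')]\quad\text{in }\Pos_{2k}(BA).
\end{equation}

The manifold $S^1\times L$ is a torus bundle over $\CP^{k-1}$. The next lemma shears the flat metric on this torus.

\begin{lemma}\label{lem:refibre}
The manifold $X(g)$ is a principal circle bundle over $L_q^{2k-1}$ whose fiber maps to $(q/4)g-w\in A$. The product metric is joined through PSC metrics to a connection metric with arbitrarily short fibers.
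\end{lemma}
\begin{proof}
Write $X(g)=(\R\times S^{2k-1})/(\Z\times\langle i\rangle)$. For $\lambda\in\R$ and $c>0$, pull back the metric $c^2dt^2+g_{S^{2k-1}}$ by
\[
(t,s)\longmapsto(t,e^{i\lambda t}s).
\]
The deck transformations are isometries of the resulting metric. It is locally isometric to $\R\times S^{2k-1}$, so it is PSC. For $\lambda=0$ it is a product metric.

Now take $\lambda=2\pi/q$. The formula $\theta\cdot(t,s)=(t+\theta,e^{-i\lambda\theta}s)$ defines a free action of $\R/(q/4)\Z$ on $X(g)$. Its orbit map is
\[
[t,s]\longmapsto[e^{i\lambda t}s]\in L_q^{2k-1}.
\]
Our metric is the connection metric of a flat connection on this bundle, with fibers of length $cq/4$. An orbit runs $q/4$ times around $S^1$, while $s$ moves to $-is$. It therefore maps to $(q/4)g-w$.
\end{proof}

\subsection{The closed manifold and its characteristic number}
Put $g=2a+b$ and define
\[
\Gamma_0=\langle a\rangle\times\langle(q/2)b\rangle,\qquad
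\Gamma_1=\langle g\rangle\times\langle(q/2)a\rangle.
\]
Since $(g,a)$ is a basis of $A$, both groups are isomorphic to $C_q\times C_2$. Let $X_0=S^1\times\RP^{2k-1}$, mapped to $B\Gamma_0$ by the generators of the two factors. Let $X_1=X(g)$. It maps to $B\Gamma_1$, because
\begin{equation}\label{eq:w}
w=(q/4)g+(q/2)a.
\end{equation}

\begin{lemma}\label{lem:pieces}
We have $[X_0]=[X_1]$ in $\Pos_{2k}(BA)$, and $2[X_i]=0$ in $\Pos_{2k}(B\Gamma_i)$ for $i=0,1$.
\end{lemma}
\begin{proof}
Multiply the bordism of Lemma~\ref{lem:norm} by a circle mapping to $a$. Together with \eqref{eq:additive}, this gives
\[
[X_0]=2[X(a)]=[X_1]-[X(b)].
\]
By Lemma~\ref{lem:refibre}, $X(b)$ is a circle bundle over $L_q^{2k-1}$ whose fiber maps to zero. Its reference map thus factors through the base up to homotopy, and extends over the associated disk bundle. Give the disk a rotationally symmetric metric of nonnegative curvature that is cylindrical near the boundary. By (P2), the disk bundle is a PSC null-bordism. Hence $[X(b)]=0$ and $[X_0]=[X_1]$.

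A reflection of $\RP^{2k-1}$ gives $2[X_0]=0$ over $B\Gamma_0$.

In the fibration of $X_1$ given by Lemma~\ref{lem:refibre}, the fiber maps to $(q/2)a$. So the component of the reference map in $B\langle g\rangle$ factors through $L_q^{2k-1}$. The component in $B\langle(q/2)a\rangle$ classifies a double cover that is nontrivial on the fibers. This cover is itself a principal circle bundle $S(\mathcal L)$ over $L_q^{2k-1}$, and $X_1=S(\mathcal L)/\{\pm1\}$. Lemma~\ref{lem:rp1} gives $2[X_1]=0$ over $B\Gamma_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
Choose PSC manifolds $W_i\to B\Gamma_i$ with $\partial W_i=X_i\sqcup X_i$, and a PSC bordism $Z\to BA$ from $X_0$ to $X_1$. The metrics are products near the boundaries, so
\[
M=W_0\cup(Z\sqcup Z)\cup(-W_1)
\]
is a closed oriented PSC manifold over $BA$.

Its class is represented by a chain $\omega_0+2\zeta-\omega_1$. Here $\zeta$ comes from $Z$, and $\omega_i$ is an integral chain in $B\Gamma_i$ with $\partial\omega_i=2\xi_i$, where $\xi_i$ represents $X_i$. Each $\omega_i$ is a cycle modulo two, and
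\[
\langle f,[M]\rangle=\langle f,\omega_0\rangle+\langle f,\omega_1\rangle.
\]

Let $x,z\in H^1(B\Gamma_i;\F_2)$ be the classes of the factors $C_q$ and $C_2$. Since $4$ divides $q$, we have $Sq^1x=0$, and the restrictions from $A$ are
\[
\begin{array}{llll}
\text{on }\Gamma_0:&x_a\mapsto x,&x_b\mapsto0,&y_b\mapsto z^2;\\
\text{on }\Gamma_1:&x_a\mapsto0,&x_b\mapsto x,&y_a\mapsto z^2.
\end{array}
\]
For the last entry, the character dual to $a$ restricts to the product of the sign character of $C_2$ with the square of a character of $\langle g\rangle$. On both subgroups $f$ therefore restricts to
\[
xz^{2k}=Sq^1(xz^{2k-1}).
\]
The operation $Sq^1$ is dual to the homology Bockstein, which takes $\omega_i$ to $\xi_i$. Hence
\[
\langle f,\omega_i\rangle=\langle xz^{2k-1},[X_i]\rangle.
\]

On $X_0=S^1\times\RP^{2k-1}$ this number is one. On $X_1=S^1\times L$, the class $z$ vanishes on the circle and so is pulled back from $L$. Every class in $H^1(L;\F_2)$ lifts to $\Z/4$ and has square zero. As $2k-1\geq3$, the number for $X_1$ is zero. Thus $\langle f,[M]\rangle=1$.
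\end{proof}

\section{Generation of the atoral classes}\label{sec:generation}
\begin{proposition}\label{prop:tau}
If $q$ is a power of two, then $\tau(\alpha)$ is positive whenever $|\alpha|\geq2$.
\end{proposition}
\begin{proof}
We may omit zero entries and permute the others. Let $m$ be the number of entries. For $m=1$ the class is that of a lens space of dimension at least three.

Let $m=2$. The class $\tau(1,1)$ is positive by \eqref{eq:diag}, and $\tau(i,j)$ is positive for $i,j\geq2$ by Lemma~\ref{lem:toda}(i). It remains to consider $\tau(1,k)$ with $k\geq2$. The case $q=2$ is Lemma~\ref{lem:toda}(ii), so assume $q\geq4$.

If $k$ is odd, then \eqref{eq:shear} shows that $k\tau(1,k)$ is positive. Since $\tau(1,k)$ has order dividing $q$, it is positive too.

If $k$ is even, write the class of the manifold in Theorem~\ref{thm:exceptional} as $\sum c_{ij}\tau(i,j)$. The detector $f$ is one on $\tau(1,k)$ and $\tau(k,1)$, and zero on the other generators. So $c_{1k}-c_{k1}$ is odd. The other generators are positive, and $\tau(1,k)+\tau(k,1)$ is positive by \eqref{eq:diag}. It follows that $(c_{1k}-c_{k1})\tau(1,k)$ is positive, and hence so is $\tau(1,k)$.

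Next let $\alpha=(1,1,1)$. By Lemma~\ref{lem:generators}, the summand of $H_5(BC_q^3)$ indexed by all three factors is spanned by $\tau(1,1,1)$ and the three positive products of $L_q^3$ with two circles. The other summands are positive by the cases $m\leq2$. Linking with $y_1y_2y_3$ shows that $\tau(1,1,1)$ occurs in the diagonal image of $L_q^5$ with coefficient one. So it is positive.

In every remaining case $m\geq3$ and $|\alpha|\geq4$. The entries can then be divided into two groups, each with sum at least two. Use a single entry $k_i\geq2$ as one group if there is such an entry, and two entries equal to one otherwise. Lemma~\ref{lem:toda}(i) and induction on $m$ complete the proof.
\end{proof}

\begin{theorem}\label{thm:two}
Every atoral class in the integral homology of a finite abelian $2$-group is positive.
\end{theorem}
\begin{proof}
Consider a generator in Lemma~\ref{lem:generators} whose degree exceeds $|S|$. Either one of its lens spaces has dimension at least three, or its factor $\tau(\alpha)$ has $|\alpha|\geq2$. In both cases it is the product of a positive class with classes of manifolds.
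\end{proof}

\section{Nonorientable manifolds}\label{sec:nonorientable}
Let $\pi$ be a product of $r$ cyclic groups and let $w:\pi\to\Z/2$ be nonzero. Write $\Omega_n(\pi,w)$ for the bordism group of manifolds over $B\pi$ whose orientation bundle is identified with the pullback of $w$. This is the bordism group of the tangential $2$-type of a totally nonspin manifold with fundamental group $\pi$ and orientation character $w$. In dimension at least five, such a manifold has a PSC metric if its class in this group contains a PSC manifold \cite[Theorem~1.5]{EF}.

Let $\mathfrak N$ be unoriented bordism. Let $\mathfrak W$ be Wall's theory, in which the orientation bundle is identified with the pullback of the M\"obius bundle along a map to $S^1$. Both are multiplicative under Cartesian product, and their coefficient rings are polynomial algebras over $\F_2$. As generators one can take real and complex projective spaces of dimension at least two, Dold manifolds $(S^i\times\CP^j)/C_2$ with $j\geq2$, and mapping tori of isometries of these Dold manifolds; see \cite{Wall} and \cite[Chapters~VI and VIII]{Stong}. All these manifolds are PSC.

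\begin{lemma}\label{lem:wall}
Let $\pi'$ be a product of at most $r$ cyclic groups and let $n\geq r+2$. Then every class in $\mathfrak W_n(B\pi')$ or $\mathfrak N_n(B\pi')$ contains a PSC manifold.
\end{lemma}
\begin{proof}
Let $K_{2j}$ be the projectivization of the sum of the M\"obius bundle and a trivial bundle of rank $2j-1$ over $S^1$. It is the mapping torus of a reflection of $\RP^{2j-1}$. Hence it is a $\mathfrak W$-manifold, and it is PSC for $j\geq2$. Its tautological class $z$ satisfies $z^{2j}\neq0$ by the projective bundle formula. So $K_{2j}$ represents $e_{2j}$ modulo two in $BC_2$, and therefore in $BC_q$ for every even $q$.

The odd cells are represented by circles and lens spaces. Products of these manifolds thus represent the monomial basis of $H_*(B\pi';\F_2)$. In both theories the Atiyah--Hirzebruch spectral sequence consequently collapses. The kernel of the map to $H_*(B\pi';\F_2)$ is spanned by products with coefficient classes of positive degree, and these products are PSC.

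It remains to find PSC representatives for the monomials of degree $n$. A monomial containing some $e_j$ with $j\geq3$ has one. Suppose that a monomial contains $e_2\otimes e_2$. The diagonal image of $K_4$ in these two factors represents $e_2\otimes e_2$ plus monomials containing $e_3$ or $e_4$. So this monomial also has a PSC representative. All other monomials have degree at most $r+1$.
\end{proof}

\begin{proposition}\label{prop:nonorientable}
If $n\geq r+2$, then every class in $\Omega_n(\pi,w)$ contains a PSC manifold.
\end{proposition}
\begin{proof}
Decompose $\pi$ into infinite cyclic groups and cyclic groups of prime power order. Among the generators on which $w$ is nonzero, choose one of smallest order, say $c$, and add it to each of the others. This gives $\pi=\langle c\rangle\times\pi'$ with $w|_{\pi'}=0$. The order of $c$ is infinite or a power of two.

If $c$ has infinite order, then $\Omega_n(\pi,w)=\mathfrak W_n(B\pi')$. If it has order two, then $\Omega_n(\pi,w)=\mathfrak N_n(B\pi')$. Lemma~\ref{lem:wall} applies in both cases.

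Otherwise $c$ has order $q\geq4$. Put $\pi_0=\ker w=\langle2c\rangle\times\pi'$, and consider the homomorphism $\Z\times\pi_0\to\pi$ that sends $1$ to $c$. It induces a map
\[
\mathfrak W_n(B\pi_0)=\Omega_n(\Z\times\pi_0,w)\longrightarrow\Omega_n(\pi,w).
\]
We show that this map is onto.

The homomorphism is injective on mod-two cohomology. Indeed, the exterior generator of $H^*(B\langle c\rangle;\F_2)$ goes to the generator of $H^1(B\Z;\F_2)$, and the polynomial generator restricts to a nonnilpotent class on $\langle2c\rangle$. So the homomorphism is onto on mod-two homology.

For both groups, homology with $w$-twisted integer coefficients is killed by two, because a central element acts on the coefficients by $-1$. This homology is therefore the image of the twisted Bockstein, and the homomorphism is onto there as well. The groups $\Omega^{SO}_j$ are sums of copies of $\Z$ and $\Z/2$, and the twisted Atiyah--Hirzebruch spectral sequences collapse at two. This proves surjectivity. Now apply Lemma~\ref{lem:wall} to $\pi_0$.
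\end{proof}

\section{Proof of the main result}\label{sec:conclusion}
At odd primes we use the following result.

\begin{theorem}[{Hanke \cite[Theorem~1.1]{Hanke}}]\label{thm:hanke}
Let $N$ be a closed connected nonspin manifold of dimension $j\geq5$ whose fundamental group is an abelian $p$-group, with $p$ odd. Suppose that, for every $\ell$, all $j$-fold products of classes in $H^1(N;\Z/p^\ell)$ vanish. Then $N$ admits a PSC metric.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (b) follows from Proposition~\ref{prop:nonorientable} and the bordism criterion recalled in Section~\ref{sec:nonorientable}.

For (a), write $\pi=\Z^d\times A$ with $A$ finite. Then
\[
u_*[M]=\sum_{I\subset\{1,\dots,d\}}[T^I]\times h_I,\qquad h_I\in H_{n-|I|}(BA).
\]
Each $h_I$ is atoral. Up to sign, it is represented by a submanifold of $M$ dual to the circle coordinates in $I$. By Theorem~\ref{thm:JS}, it suffices to show that every $h_I$ is positive.

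Fix $h=h_I$, of degree $j$. If $j=0$, then $h=0$ by atorality. Otherwise $h$ is the sum of its projections $h_p\in H_j(BA_p)$ to the Sylow subgroups. Each $h_p$ is atoral and is represented by a manifold. The class $h_2$ is positive by Theorem~\ref{thm:two}.

Let $p$ be odd. If $j\leq4$, then each generator of Lemma~\ref{lem:generators} that is not a torus has a three-dimensional lens space or $\tau(1,1)$ as a factor. So $h_p$ is positive.

If $j\geq5$, represent $h_p$ by a connected nonspin manifold $N$ with fundamental group $A_p$. Degree-one classes with coefficients in $\Z/p^\ell$ have square zero. A product of $j$ such classes is therefore a sum of products of classes from $j$ distinct cyclic factors. These evaluate only on the toral components of $h_p$, which vanish. Theorem~\ref{thm:hanke} applies to $N$, so $h_p$ is positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sylow}]
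Let $P$ be a Sylow subgroup of $\pi=\pi_1(M)$. The corresponding cover of $M$ is PSC by Theorem~\ref{thm:main}(a). Hence $[\pi:P]\,u_*[M]$ is positive. These indices have greatest common divisor one, so $u_*[M]$ is positive. Apply Theorem~\ref{thm:JS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Suppose that $M$ is PSC. By \cite[Theorem~1.3]{SY}, the class $(\alpha_1\cdots\alpha_{n-2})\cap[M]$ is represented by a sum of two-spheres. It therefore maps to zero in $H_2(B\pi_1(M))$.

Conversely, assume the stated vanishing, and write $A$ as a product of two cyclic groups. Any set $S$ of $n$ cyclic factors of $\pi_1(M)$ contains a set $I$ of $n-2$ infinite ones. Cap product with the circle classes of $I$ maps the summand of \eqref{eq:split} indexed by $S$ isomorphically onto the summand of $H_2$ indexed by $S\setminus I$. No other summand contributes to the latter. Hence $u_*[M]$ is atoral, and Theorem~\ref{thm:main}(a) applies.
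\end{proof}

\end{document}
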